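# Lifetime, effective mass and residue of the repulsive Fermi polaron beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact weak-coupling expansions for the repulsive Fermi polaron at a broad Feshbach resonance, for equal masses and zero temperature. The width of order $(k_Fa)^4$ that has been attributed to many-body dephasing cancels. The linewidth of a polaron at rest equals its recombination rate, which is of order $(k_Fa)^6$. We obtain the first two many-body corrections to this rate, which multiply the three-body result by $1+\frac{32}{9\pi}k_Fa+\frac{\sqrt3}{35\pi}(k_Fa)^2\ln(k_Fa)$. We also find the third-order terms of the effective mass $m^*$ and of the residue $Z$ in closed form. At $k_Fa=0.5$, the new terms raise the decay rate, $1-m/m^*$ and $1-Z$ by more than half.

---

An impurity in a Fermi sea is one of the simplest systems in which a quasiparticle can be both measured and calculated from first principles [1]. For a positive scattering length $a$, its spectrum contains a metastable branch, the repulsive polaron, whose energy and lifetime decide whether a repulsive Fermi gas can become ferromagnetic [2,3]. After the observation of this branch at a narrow resonance [4], Scazza *et al.* [5] measured its energy $E_+$, effective mass $m^*$, residue $Z$ and decay rate $\Gamma$ in the universal case of equal masses and a broad resonance. They found a steeply growing mass, a long-lived population, and Rabi oscillations that damp much faster than the population decays.

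Such data are usually compared with the ladder approximation [3,6], and few results are exact. The third-order energy is known from Bishop [7] and from Trefzger and Castin [8]. To our knowledge, $m^*$ and $Z$ have been obtained only to second order [7,8], although the third-order self-energy has been written as an unevaluated integral [9]. The loss rate is known at leading order from the three-body problem in vacuum [10,11].

For the linewidth, even the leading power of $a$ is at issue. Massignan and Bruun cautioned that the ladder self-energy has the wrong final states for describing decay [3], and its self-consistent version gives very different widths [12]. Adlong *et al.* [13], on the other hand, interpreted the ladder width, $\propto(k_Fa)^4$, as an intrinsic many-body dephasing that dominates recombination. This picture remains in use [14].

In this Letter we obtain (i) the third-order effective mass, (ii) the leading power of the linewidth, (iii) the first two many-body corrections to the decay rate and (iv) the third-order residue. These are asymptotic expansions in $k_Fa$ that include every diagram of the stated order. They are derived in the Supplemental Material.

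We consider one impurity in an ideal Fermi gas of density $n=k_F^3/6\pi^2$ and Fermi energy $\varepsilon_F=k_F^2/2m$. All atoms have mass $m$, the interaction has zero range, and $T=0$. We set $\hbar=k_B=1$ and define

$$\lambda=k_Fa/\pi .$$

The zero-momentum pole of the impurity Green's function lies at $E_+-i\Gamma/2$.

We begin with the elastic properties. Evaluating the third-order self-energy at finite momentum gives

$$\frac{E_+}{\varepsilon_F}=\frac43\lambda+2\lambda^2+\Big(\frac83-\frac{8\pi^2}{45}\Big)\lambda^3+O(\lambda^4),\tag{1}$$

$$\boxed{\frac{m}{m^*}=1-\frac43\lambda^2-\frac{8}{27}\,(2\pi^2-3)\,\lambda^3+O(\lambda^4).}\tag{2}$$

Equation (1) is known and serves as a check. Numerically, Eq. (2) reads $m/m^*\simeq1-0.135(k_Fa)^2-0.160(k_Fa)^3$. The new term moves the zero of the truncated series from $k_Fa=2.7$ to $1.6$. This extrapolation is uncontrolled, but it is qualitatively in line with the rapid fall of $m/m^*$ reported in Ref. [5].

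We next consider the linewidth. In the ladder approximation, the polaron acquires the mean-field energy $E_1=4\pi an/m$, while the impurity in an intermediate state does not. The polaron therefore appears to lie an energy $E_1$ above the edge of the particle-hole continuum. Restoring the missing shift gives, just above the edge,

$$-\mathrm{Im}\,\Sigma(0,\omega)\simeq\frac{(k_Fa)^2}{2\pi\varepsilon_F}\,\big[\omega^2-2\omega E_1+E_1^2\big].\tag{3}$$

The ladder keeps only the first term. At $\omega=E_1$ this term equals $8(k_Fa)^4\varepsilon_F/9\pi^3$, exactly the half width of Ref. [13]. The other two terms come from diagrams with one and two mean-field insertions. They are of the same order, and the sum vanishes. This is the repulsive counterpart of the spurious gap that Trefzger and Castin identified for the attractive polaron [9].

The cancellation holds at every order, because a polaron at rest has no lower state available unless a dimer forms. Its linewidth is therefore its recombination rate. Since recombination occurs over distances $a\ll1/k_F$, this rate measures a local three-body correlation, which we calculate in the interacting state. The result is

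$$\boxed{\Gamma=\Gamma_3\Big[1+\frac{32}{9\pi}\,k_Fa+\frac{\sqrt3}{35\pi}(k_Fa)^2\ln(k_Fa)+O\big((k_Fa)^2\big)\Big],}\tag{4}$$

where $\Gamma_3\simeq0.025\,(k_Fa)^6\varepsilon_F$ is Petrov's rate [10]. Neither correction requires further three-body input.

The linear term is positive because Pauli blocking removes some of the states with which a repulsive impurity would dig its correlation hole. It is the fermionic analogue of the correction found by Kagan, Svistunov and Shlyapnikov for condensates [15]. For an impurity of mass $\alpha m$ with $\alpha\ge1$, it becomes $c(\alpha)\lambda$, where

$$c(\alpha)=\frac{2}{3(\alpha-1)^2(\alpha+1)}\Big[3\alpha^2+7+\frac{4\alpha^2(\alpha^2-6)}{\alpha^2-1}\ln\alpha\Big].\tag{5}$$

This tends to $32/9$ for $\alpha\to1$ and to zero for $\alpha\to\infty$.

Finally, we turn to coherence. The residue is

$$\boxed{Z=1-2\lambda^2-\Big(4+\frac{\pi^2}{3}\Big)\lambda^3+O(\lambda^4).}\tag{6}$$

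In Ref. [5], $Z$ is probed by Rabi oscillations between impurity states $|2\rangle$ and $|3\rangle$, both of which interact with the bath. For couplings $\lambda_2$ and $\lambda_3$ and a weak drive of bare frequency $\Omega_0$, we find

$$\Big(\frac{\Omega}{\Omega_0}\Big)^2=1-(\lambda_3-\lambda_2)^2\Big[2+\Big(4+\frac{\pi^2}{3}\Big)(\lambda_2+\lambda_3)\Big]+O(\lambda^4).\tag{7}$$

Fast damping of these oscillations is compatible with Eq. (4), because the drive and the temperature both supply energy for collisions [16]. For $\Omega,T\ll\varepsilon_F$, the golden rule gives a drive-induced damping rate and a thermal collision rate

$$\gamma_R=\frac{\pi}{8}(\lambda_3-\lambda_2)^2\frac{\Omega^2}{\varepsilon_F},\qquad \Gamma_T=\frac{\pi^3}{3}\lambda^2\frac{T^2}{\varepsilon_F}.\tag{8}$$

Both are of order $a^2$, so they exceed $\Gamma$ at weak coupling. Our result thus does not conflict with the driven, finite-temperature simulations of Ref. [13]. It shows that their damping cannot be identified with the intrinsic width at $T=0$.

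In conclusion, we have extended the exact theory of three of the four quantities measured in Ref. [5], and shown that a weakly repulsive polaron at rest is broadened only by recombination. The expansions do not reach unitarity, and we have not determined the nonlogarithmic $(k_Fa)^2$ term in Eq. (4). Ramsey or spin-echo measurements in a uniform gas could test the linewidth. At $k_Fa=0.5$, the terms in Eq. (4) give $6\times10^{-4}\varepsilon_F$, whereas the dephasing formula gives a full width of $3.6\times10^{-3}\varepsilon_F$. The thermal rate at $T=0.05\,\varepsilon_F$ is $7\times10^{-4}\varepsilon_F$.

---

# Supplemental Material

We use units $m=k_F=1$, so that $\varepsilon_F=1/2$ and $g\equiv4\pi a=4\pi^2\lambda$. We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, and $\mathcal P$ denotes a principal value. The bath has

$$n=\int_{q<1}1=\frac1{6\pi^2},\qquad \tau=\int_{q<1}q^2=\frac1{10\pi^2}.$$

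## S.1 Theoretical methods

### A. Effective Hamiltonian

We rely on two published results.

1. **Low-energy effective theory** [17,18]. Atoms with momenta well below $1/a$ are described by a Hamiltonian containing all contact operators allowed by symmetry. Its couplings are fixed in vacuum and do not depend on density. Reactions that release an energy much larger than $\varepsilon_F$ appear as a local anti-Hermitian term $-iK/2$, and $\langle K\rangle$ is the reaction rate.
2. **Recombination at threshold** [10]. At leading order, an impurity recombines at the rate $\Gamma_3\simeq148\,a^6\bar\epsilon\,n^2$, where $\bar\epsilon=\tau/2n$ is the mean kinetic energy of a bath atom.

As usual for dilute gases, we work order by order and make no claim about convergence.

The only length in the zero-range problem is $a$. An operator that involves the impurity, $N$ bath atoms and $d$ gradients therefore has a coefficient $\propto a^{3N+d-2}$, up to logarithms. Parity requires $d$ to be even.

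- For $N=1$, scattering is elastic. In dimensional regularization, the real coupling $g$ alone reproduces it.
- For $N=2$, antisymmetry requires a gradient on each side of the operator. The terms with $d=2$ and $d=4$ are of order $a^6$ and $a^8$.
- For $N=3$, antisymmetry requires $d\ge4$, which gives order $a^{11}$.

The leading inelastic operator is unique:

$$K=\gamma\,\mathbf O^\dagger\!\cdot\mathbf O,\qquad \mathbf O=\psi(\mathbf R)\nabla\psi(\mathbf R).\tag{S.1}$$

Here $\psi$ is the bath field and $\mathbf R$ is the impurity position. In the free Fermi sea $\langle K\rangle=\gamma n\tau=\Gamma_3$, so $\gamma\simeq74a^6$. This coupling is proportional to the imaginary part of the scattering hypervolume of Ref. [11]. An analogous relation between losses and three-body correlations holds for deeply bound dimers [19].

### B. Self-energy

Let an impurity of momentum $\mathbf p$ promote a fermion from $\mathbf q$ to $\mathbf k$. The energy cost is

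$$D=(\mathbf k-\mathbf p)\cdot(\mathbf k-\mathbf q).$$

A further interaction can scatter the particle (amplitude $g$), scatter the hole (amplitude $-g$), or leave the state unchanged (energy $gn$). We absorb the last process into $z=\omega-p^2/2-gn$. States with two pairs first contribute at fourth order. Hence

$$\Sigma=gn-g^2\!\int_{q<1}\!\Pi_p+g^3\Big[\int_{q<1}\!\Pi_p^2-\int_{k>1}\!\Pi_h^2\Big]+O(g^4),\tag{S.2}$$

$$\Pi_p=\int_{\mathbf k}\Big[\frac{\theta(k-1)}{D-z-i0}-\frac1{k^2}\Big],\qquad \Pi_h=\int_{q<1}\frac1{D-z-i0}.$$

This agrees with Eqs. (16) and (19) of Ref. [9]. At the pole $z=O(g^2)$, so we may set $z=0$ through third order.

Define $\ell(x)=\ln|(1+x)/(1-x)|$ and

$$F(x)=\frac12\,\mathcal P\!\int_{-1}^1\frac{1-t^2}{x-t}\,dt=x+\frac{1-x^2}{2}\,\ell(x),\qquad L(x)=\frac{F(x)}x .$$

The function $F$ is odd, with $F(1)=1$, $F'=2-x\ell$ and $F=2x+O(x^3)$. At large $x$, $L=\frac{2}{3x^2}+\frac{2}{15x^4}+\dots$

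We need the standard in-medium loop (see, e.g., Ref. [20]):

$$\mathcal P\!\int_{k<1}\frac1{(\mathbf k-\mathbf P)^2-\kappa^2}=\frac{F(P+\kappa)+F(P-\kappa)}{8\pi^2P}.\tag{S.3}$$

To verify it, let $h(r)=\int_{k<1}e^{i\mathbf k\cdot\mathbf r}$, so that $F(x)=4\pi^2\int_0^\infty h(r)\sin(xr)\,dr$. In real space the left-hand side is $P^{-1}\int_0^\infty h(r)\sin(Pr)\cos(\kappa r)\,dr$, and Eq. (S.3) follows.

For $\Pi_p$ we take $\mathbf P=(\mathbf q+\mathbf p)/2$ and $\kappa=|\mathbf q-\mathbf p|/2$. Its vacuum part is purely imaginary. For $\Pi_h$ we integrate over slices perpendicular to $\mathbf u=\mathbf k-\mathbf p$. At $z=0$ this gives

$$-4\pi^2\,\mathrm{Re}\,\Pi_p=S\equiv\frac{F(\xi)+F(\eta)}{\xi+\eta},\qquad 4\pi^2\,\mathrm{Re}\,\Pi_h=\frac{F(y)}{u},\tag{S.4}$$

with $\xi=P+\kappa$, $\eta=P-\kappa$ and $y=\mathbf k\cdot\hat{\mathbf u}$. At $p=0$ the right-hand sides are $L(q)$ and $L(k)$.

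### C. Integrals

The power series of $\ell$ gives $\int_0^1x^j\ell\,dx=\frac{\pi^2}4,\ 1,\ \frac23$ for $j=-1,1,3$. Integrating by parts and using $\int_0^1\ell\,dx/(1+x)=\pi^2/12$, we also get $\int_0^1x^j\ell^2dx=\frac{\pi^2}3,\ \frac43+\frac{\pi^2}9,\ \frac43+\frac{\pi^2}{15}$ for $j=0,2,4$. It follows that

$$\begin{aligned}&\int_0^1\!L=\frac12+\frac{\pi^2}8,\qquad \int_0^1\!xF=\frac12,\qquad \int_0^1\!F\ell=\frac13+\frac{\pi^2}9,\\ &\int_0^1\!F^2=\frac13+\frac{2\pi^2}{45},\qquad \int_0^1\!L^2=\frac13+\frac{5\pi^2}{18}.\end{aligned}\tag{S.5}$$

The last entry uses the identity

$$(xL^2)'=2L(2-x\ell)-L^2.\tag{S.6}$$

For the half line, consider $\mathcal F=F-\frac{i\pi}2(1-x^2)\theta(1-|x|)$. It is the boundary value of a function that is analytic in the upper half plane and decays as $1/x$. The integrals of $\mathcal F^2$ and $\mathcal F^2/(x+i0)^2$ over the real axis therefore vanish. With $(\mathcal F^2)'(0)=-2\pi i$, their real parts read

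$$2\!\int_0^\infty\! F^2-\frac{\pi^2}{4}\cdot\frac{16}{15}=0,\qquad 2\!\int_0^\infty\! L^2+\frac{\pi^2}{4}\cdot\frac{16}3-2\pi^2=0.$$

Combining these with Eqs. (S.5) and (S.6) gives

$$\int_1^\infty\!F^2=\frac{4\pi^2}{45}-\frac13,\qquad\int_1^\infty\!L^2=\frac{\pi^2}{18}-\frac13,\qquad\int_1^\infty\!L\,(x\ell-2)=\frac23-\frac{\pi^2}{36}.\tag{S.7}$$

We also need $G_j(x)=\int_0^xt^jF(t)\,dt$, which can be checked by differentiation:

$$G_1=\frac{x+x^3}4-\frac{(1-x^2)^2}8\,\ell,\qquad G_3=\frac{x^5}6+\frac{x^3}{36}+\frac x{12}-\frac{(1-x^2)^2(1+2x^2)}{24}\,\ell.\tag{S.8}$$

## S.2 Polaron properties

### A. Energy and effective mass

At small $p$, the imaginary parts of $\Pi_p$ and $\Pi_h$ are $O(p^2)$ and confined to a shell of thickness $O(p^2)$. They do not affect the mass. Equations (S.2) and (S.4) then give

$$E(p)=\frac{p^2}2+\frac23\lambda+2\lambda^2A_1+2\lambda^3(A_2-C),\tag{S.9}$$

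$$A_j=\int_{q<1}\frac{d^3q}{4\pi}\,S^j,\qquad C=\int_{k>1}\frac{d^3k}{4\pi}\,\frac{F(y)^2}{u^2}.$$

The variables $\xi$ and $\eta$ are prolate spheroidal coordinates for $\mathbf q$, with foci at $\pm\mathbf p$. They satisfy $\xi^2+\eta^2=q^2+p^2$ and $d^3q=(2\pi/p)(\xi^2-\eta^2)\,d\xi\,d\eta$. Thus

$$A_j=\frac1{2p}\int_{-p}^p d\eta\int_p^{\sqrt{1+p^2-\eta^2}}d\xi\,(\xi^2-\eta^2)\,S^j.$$

Replacing the lower limit of $\xi$ by zero costs $O(p^3)$. The upper limit exceeds $1$ by $p^2/3$ on average, and the integrand there tends to $1$. In the interior, odd powers of $\eta$ drop out and $\eta^2$ averages to $p^2/3$. The coefficient of $\eta^2$ in the integrand is $-2$ for $j=1$ and $4-8L+2L^2$ for $j=2$. Using Eq. (S.5),

$$A_1=\frac12-\frac{p^2}3+o(p^2),\qquad A_2=\frac13+\frac{2\pi^2}{45}+\frac{p^2}3\Big(\frac53-\frac{4\pi^2}9\Big)+o(p^2).$$

In $C$ we use polar coordinates for $\mathbf u$, with $\mu=\hat{\mathbf u}\cdot\hat{\mathbf p}$. Since $y=u+p\mu$ and $k^2=y^2+p^2(1-\mu^2)$,

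$$C=\int_{-1}^1\frac{d\mu}2\int_{\sqrt{1-p^2(1-\mu^2)}}^\infty F(y)^2\,dy=\frac{4\pi^2}{45}-\frac13+\frac{p^2}3+o(p^2).$$

The third-order term of Eq. (S.9) is therefore

$$\lambda^3\Big[\frac43-\frac{4\pi^2}{45}+\frac{p^2}{2}\Big(\frac89-\frac{16\pi^2}{27}\Big)\Big],$$

which establishes Eqs. (1) and (2).

**Checks.** Three tests support this result.

- For hard spheres, the effective range and the $p$ wave add $\pi^2\lambda^3/30$ and $\pi^2\lambda^3/10$ to $E(0)$. The total, $(4/3+2\pi^2/45)\lambda^3$, is Bishop's value [7].
- One can instead expand the denominators in $\mathbf p$, using the fact that $|\mathbf k-\mathbf q|^2/D^3$ and $1/D^2$ have the same angular average at $p=0$. The coefficients of $p^2/3$ in $A_2$ and $C$ become $\int_0^1[(2-L)^2-2F\ell]$ and $\int_1^\infty[L^2+2L(x\ell-2)]$. These equal $5/3-4\pi^2/9$ and $1$, as above.
- Keeping the imaginary parts adds $-\frac{i\pi}2(\xi^2-1)$ to $F(\xi)$ for $\xi>1$, and $\frac{i\pi}2(1-y^2)$ to $F(y)$ for $y<1$. This gives $-2\,\mathrm{Im}E=\frac{4\pi}{15}\lambda^2(1+4\lambda)p^4$ at small $p$. Fermi-liquid theory [21] requires this rate to scale as $(\partial E_+/\partial n)^2=g^2(1+4\lambda+\dots)$, as it does.

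### B. Residue

At $p=z=0$, direct integration gives

$$4\pi^2\,\partial_z\Pi_p=\frac{\ell(q)}q,\qquad 4\pi^2\,\partial_z\Pi_h=\frac{k\ell(k)-2}{k^2}.$$

Differentiating Eq. (S.2), we find

$$Z^{-1}=1-\partial_z\Sigma=1+2\lambda^2\!\int_0^1\!x\ell+4\lambda^3\Big[\int_0^1\!F\ell+\int_1^\infty\!L\,(x\ell-2)\Big]+O(\lambda^4).\tag{S.10}$$

By Eqs. (S.5) and (S.7), the bracket equals $1+\pi^2/12$. This establishes Eq. (6).

## S.3 Decay rate

### A. Absence of dephasing

First set $K=0$ and place the gas in a periodic box with a closed shell. The state $|\Phi_0\rangle=|\mathbf p=0\rangle|\mathrm{FS}\rangle$ is the nondegenerate ground state of the kinetic energy. The effective Hamiltonian contains no dimer states, since their effect is encoded in its couplings.

Every excitation energy in the Rayleigh–Schrödinger series is therefore positive. No denominator changes sign, so no $i0$ prescription is needed in the thermodynamic limit, and every coefficient of the polaron energy is real. This argument fails for $p\neq0$, where $D$ does change sign and produces the $p^4$ damping found above.

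An imaginary part at $p=0$ thus requires an insertion of $K$. Let $|\Psi\rangle$ be the polaron state of the Hermitian problem. To first order in $K$,

$$\Gamma=\frac{\langle\Psi|K|\Psi\rangle}{\langle\Psi|\Psi\rangle}.\tag{S.11}$$

Further insertions enter at order $a^{12}$ or higher. The right-hand side is the recombination rate, and it begins at order $a^6$. In particular, the width has no term of order $a^4$ or $a^5$.

To see the cancellation at order $a^4$ explicitly, consider the density of one-pair states at small $z>0$:

$$\rho(z)=\int_{k>1}\int_{q<1}\delta(z-D)=\frac1{16\pi^4}\int_1^{k_+}\!k\Big[1-\Big(k-\frac zk\Big)^2\Big]dk=\frac{z^2}{16\pi^4}+O(z^3),\tag{S.12}$$

where $k_+(k_+-1)=z$. It follows that $-\mathrm{Im}\,\Sigma\simeq\pi g^2\rho(z)\simeq\pi\lambda^2(\omega-gn)^2$, which is Eq. (3). The ladder approximation has $\omega$ in place of $\omega-gn$.

### B. First many-body correction

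To first order in $g$, the state $|\Psi\rangle$ contains the one-pair state $|\mathbf k,\mathbf q\rangle$ with amplitude $-g/D$ (in unit volume). Here $D=k^2-\mathbf k\cdot\mathbf q$. Summing over the second bath atom that takes part in the recombination gives

$$\langle\Phi_0|K|\mathbf k,\mathbf q\rangle=\gamma\int_{q'<1}(\mathbf q-\mathbf q')\cdot(\mathbf k-\mathbf q')=\gamma\,(\tau+n\,\mathbf k\cdot\mathbf q).$$

The norm of $|\Psi\rangle$ changes only at second order, so

$$\frac{\Gamma}{\gamma n\tau}=1-2g\int_{k>1}\int_{q<1}\frac1D\Big(\frac1n+\frac{\mathbf k\cdot\mathbf q}{\tau}\Big)+O(g^2).\tag{S.13}$$

We impose a cutoff $k<\Lambda$ to display the renormalization. Using $\mathbf k\cdot\mathbf q=k^2-D$ and Eqs. (S.4) and (S.8), the two corrections are

$$-6\lambda\int_1^\Lambda k^2L\,dk=\lambda\,(3-4\Lambda),\qquad -10\lambda\int_1^\Lambda k^2\Big(k^2L-\frac23\Big)dk=\lambda\Big(\frac59-\frac43\Lambda\Big),$$

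up to terms that vanish as $\Lambda\to\infty$.

The divergent part, $-16a\Lambda/3\pi$ in physical units, does not depend on density. In vacuum, the same loop multiplies the threshold amplitude by $1-8a\Lambda/3\pi$. This part is therefore absorbed when $\gamma$ is matched to Petrov's rate. What remains is $(3+5/9)\lambda=32\lambda/9$, the linear term of Eq. (4).

### C. Logarithmic correction

At relative order $g^2$, Eq. (S.11) is infrared finite. Its most singular term is $\int\rho(z)\,dz/z^2$, which converges by Eq. (S.12). A logarithm of $k_Fa$ can then arise only from a logarithmic ultraviolet divergence of a vacuum subdiagram.

One-loop subdiagrams have only power divergences. Diagrams with one rescattering on each side of $K$ factorize into such loops. Subdiagrams with a third bath atom have no counterterm at this order, by the counting of Sec. S.1 A. This leaves two successive rescatterings of the three atoms on the same side of $K$.

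We work in the center-of-mass frame of the three atoms, with bath momenta $\mathbf k_1,\mathbf k_2$ and energy $\mathcal E$. The dressed vertex of $\mathbf O$ has the form

$$\mathbf k_1-\mathbf k_2+\boldsymbol\phi(\mathbf k_1)-\boldsymbol\phi(\mathbf k_2).$$

In dimensional regularization, $\boldsymbol\phi$ obeys an equation of Skorniakov–Ter-Martirosian type [22]:

$$\begin{aligned}\boldsymbol\phi(\mathbf k)&=g\int_{\mathbf l}\frac{\mathbf k-\mathbf l+\boldsymbol\phi(\mathbf k)-\boldsymbol\phi(\mathbf l)}{\mathcal E-k^2-l^2-\mathbf k\cdot\mathbf l}\\&=a\chi(k)\Big[\frac32\mathbf k+\boldsymbol\phi(\mathbf k)\Big]+g\int_{\mathbf l}\frac{\boldsymbol\phi(\mathbf l)}{l^2+\mathbf k\cdot\mathbf l+k^2-\mathcal E},\end{aligned}\tag{S.14}$$

where $\chi(k)=\sqrt{3k^2/4-\mathcal E-i0}$.

The first iterate is $\frac32a\chi(k)\,\mathbf k$. In the second iterate, only the last integral diverges. At large $l$,

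$$\chi(l)=\frac{\sqrt3}2\,l\Big(1-\frac{2\mathcal E}{3l^2}+\dots\Big),$$

$$\Big\langle\frac{\mathbf l}{l^2+\mathbf k\cdot\mathbf l+k^2-\mathcal E}\Big\rangle_{\hat{\mathbf l}}=\mathbf k\Big[-\frac1{3l^2}+\frac{\frac23(k^2-\mathcal E)-\frac15k^2}{l^4}+\dots\Big].$$

The $l^{-3}$ term of the product adds to the vertex

$$\frac{3\sqrt3}{2\pi}\,a^2\ln\Lambda\;\mathbf W,\qquad \mathbf W=\mathbf k_1\Big(\frac7{15}k_1^2-\frac49\mathcal E\Big)-(1\leftrightarrow2).\tag{S.15}$$

The four-gradient couplings cancel the dependence on $\Lambda$. They depend only on $a$ and $\Lambda$, so they turn $\ln(\Lambda/k_F)$ into $\ln(1/k_Fa)$ plus a constant.

It remains to average over the free Fermi sea. For an impurity at rest and bath momenta $\mathbf q_1,\mathbf q_2$, let $\mathbf v=\mathbf q_1-\mathbf q_2$ and $\mathbf s=\mathbf q_1+\mathbf q_2$. Then $\mathbf k_{1,2}=\pm\mathbf v/2+\mathbf s/6$ and $\mathcal E=v^2/4+s^2/12$, so

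$$\mathbf v\cdot\mathbf W=\frac{3v^4-13v^2s^2+14(\mathbf v\cdot\mathbf s)^2}{540}.$$

From $\langle q^2\rangle=3/5$ and $\langle q^4\rangle=3/7$ we obtain

$$\langle v^2\rangle=\frac65,\qquad\langle v^4\rangle=\frac{72}{35},\qquad\langle v^2s^2\rangle=\frac{192}{175},\qquad\langle(\mathbf v\cdot\mathbf s)^2\rangle=\frac{24}{175}.$$

Hence $\langle\mathbf v\cdot\mathbf W\rangle/\langle v^2\rangle=-1/105$. Both $\mathbf O$ and $\mathbf O^\dagger$ are dressed, so the relative correction to the rate is

$$2\cdot\frac{3\sqrt3}{2\pi}\,a^2\ln\frac1a\cdot\Big(-\frac1{105}\Big)=\frac{\sqrt3}{35\pi}\,a^2\ln a .$$

This completes the derivation of Eq. (4).

### D. Unequal masses

Let $w=(\alpha-1)/(\alpha+1)$. Equation (S.13) still holds, with $g/D=4\pi a/D_w$ and $D_w=(\mathbf k-\mathbf q)\cdot(\mathbf k+w\mathbf q)$. In dimensional regularization the principal-value integral over all $\mathbf k$ vanishes, so $\int_{k>1}$ may be replaced by $-\mathcal P\int_{k<1}$. Equation (S.3) gives

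$$\mathcal P\!\int_{k<1}\frac{4\pi^2}{D_w}=\frac{F(q)-F(wq)}{(1-w)q},\qquad \mathcal P\!\int_{q<1}\frac{4\pi^2}{D_w}=\frac{F(k)-F(k/w)}{(1-w)k}.$$

Using $(1-w)\,\mathbf k\cdot\mathbf q=k^2-wq^2-D_w$, we find

$$c=\frac6{1-w}\Big[\frac12-\frac{G_1(w)}{w^2}\Big]+\frac{10}{1-w}\Big[\frac1{18}+\frac{w^{-3}G_3(w)-w^4G_3(1/w)}{1-w}\Big].$$

Since $\ell(w)=\ell(1/w)=\ln\alpha$, Eq. (S.8) turns this into

$$c=\frac{3(1-\alpha^2+2\alpha^2\ln\alpha)+\frac53\Big[3\alpha^2+1-\frac{2\alpha^2(\alpha^2+3)}{\alpha^2-1}\ln\alpha\Big]}{(\alpha-1)^2(\alpha+1)},$$

which is Eq. (5). For $\alpha\to1$ the two terms tend to $3$ and $5/9$, in agreement with the cutoff calculation.

## S.4 Rabi oscillations and collisional damping

**Frequency.** For a weak drive, $\Omega/\Omega_0$ is the overlap of the two normalized polaron states [4,5]. Write $|\Psi(\lambda)\rangle=|\Phi_0\rangle+\lambda|\Phi_1\rangle+\lambda^2|\Phi_2\rangle+\dots$, with all corrections orthogonal to $|\Phi_0\rangle$. Then $\langle\Psi|\Psi\rangle=1/Z$, and Eq. (S.10) gives

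$$\langle\Phi_1|\Phi_1\rangle=2,\qquad 2\,\mathrm{Re}\langle\Phi_1|\Phi_2\rangle=4+\frac{\pi^2}3 .$$

Through third order,

$$1-(\Omega/\Omega_0)^2=\big\|(\lambda_3-\lambda_2)\Phi_1+(\lambda_3^2-\lambda_2^2)\Phi_2\big\|^2,$$

which yields Eq. (7).

**Damping.** The two mechanisms in Eq. (8) are known [16,21], and we evaluate them only to set the scales.

On resonance, the bath couples the two dressed states with strength $(g_3-g_2)/2$. At $T=0$ and $p=0$, the upper state decays at the rate $\frac\pi2(g_3-g_2)^2\rho(\Omega)$. The oscillation damps at half this rate, which gives $\gamma_R$.

At $T\ll\varepsilon_F$, an undriven impurity at rest can absorb momentum $\mathbf Q$ and energy $\epsilon=Q^2/2$ from the bath. The rate is

$$\Gamma_T=2\pi g^2\int_{\mathbf Q}\frac{\epsilon}{4\pi^2Q\,(e^{\epsilon/T}-1)}=\frac{2\pi}3\,a^2T^2.$$

Restoring units gives Eq. (8).

## References

1. P. Massignan *et al.*, arXiv:2501.09618.
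2. X. Cui and H. Zhai, Phys. Rev. A **81**, 041602 (2010); S. Pilati *et al.*, Phys. Rev. Lett. **105**, 030405 (2010).
3. P. Massignan and G. M. Bruun, Eur. Phys. J. D **65**, 83 (2011).
4. C. Kohstall *et al.*, Nature **485**, 615 (2012).
5. F. Scazza *et al.*, Phys. Rev. Lett. **118**, 083602 (2017), arXiv:1609.09817.
6. F. Chevy, Phys. Rev. A **74**, 063628 (2006); R. Combescot *et al.*, Phys. Rev. Lett. **98**, 180402 (2007).
7. R. F. Bishop, Ann. Phys. (N.Y.) **78**, 391 (1973); see also the review by P. Massignan, M. Zaccanti and G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014).
8. C. Trefzger and Y. Castin, EPL **104**, 50005 (2013); arXiv:1210.8179.
9. C. Trefzger and Y. Castin, Phys. Rev. A **90**, 033619 (2014), arXiv:1405.6155.
10. D. S. Petrov, Phys. Rev. A **67**, 010703 (2003).
11. J. Zhang, Z. Wang and S. Tan, arXiv:2501.05194.
12. H. Hu and X.-J. Liu, Phys. Rev. A **109**, 063313 (2024).
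13. H. S. Adlong *et al.*, Phys. Rev. Lett. **125**, 133401 (2020).
14. N. Wheaton, J. A. Davis, J. Levinsen and M. M. Parish, arXiv:2608.27951.
15. Yu. Kagan, B. V. Svistunov and G. V. Shlyapnikov, JETP Lett. **42**, 209 (1985).
16. M. Knap, D. A. Abanin and E. Demler, Phys. Rev. Lett. **111**, 265302 (2013); T. Wasak *et al.*, Phys. Rev. Lett. **132**, 183001 (2024); F. J. Vivanco *et al.*, Nat. Phys. **21**, 564 (2025).
17. H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A **678**, 277 (2000).
18. E. Braaten, H.-W. Hammer and G. P. Lepage, Phys. Rev. A **95**, 012708 (2017).
19. F. Werner and X. Leyronas, arXiv:2211.09765; X. Leyronas and F. Werner, arXiv:2608.15324.
20. N. Kaiser, Nucl. Phys. A **860**, 41 (2011).
21. G. M. Bruun, A. Recati, C. J. Pethick, H. Smith and S. Stringari, Phys. Rev. Lett. **100**, 240406 (2008).
22. G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).
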